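\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\O}{\Omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bG}{\bar{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
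\newtheorem{remk}{Remark}

\begin{document}

\title{On the Saxl graphs of large almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Saxl graph of a permutation group of base size two joins two points when they form a base. Burness and Huang proved that any two vertices have a common neighbour if the group is almost simple and primitive with soluble point stabilisers. We remove the solubility hypothesis for all but finitely many groups outside a short list of families, in which the stabiliser is an involution centraliser or a characteristic $2$ analogue. We also settle several of these families. In particular, the common neighbour property holds for every base-two primitive group with socle $A_n$ or ${\rm L}_n(q)$ once $n$ exceeds an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} for a finite transitive group $G \le {\rm Sym}(\O)$ is a set of points that is fixed pointwise only by the identity, and $b(G)$ denotes the smallest size of a base. If $b(G)=2$, we call $G$ \emph{base-two}. The two-element bases are then the edges of the \emph{Saxl graph} $\Sigma(G)$ on $\O$. This graph was introduced by Burness and Giudici \cite{BG}, who conjectured that every primitive base-two group has the following property:
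\begin{equation}\label{star}
\mbox{\emph{Any two vertices of $\Sigma(G)$ have a common neighbour.}} \tag{$\star$}
\end{equation}
Rizzoli and Thomas \cite{RT} have recently found counterexamples of affine, product and twisted wreath type. They found no almost simple counterexample of degree at most $10^8$, and they conjecture that there are none at all.

Suppose that $G$ is almost simple and primitive, with socle $G_0$ and point stabiliser $H$. Property \eqref{star} was verified in \cite{BG} for many sporadic groups, and for $G_0=A_n$ with $H$ primitive on $\{1,\dots,n\}$. The main theorem of Burness and Huang \cite{BH} establishes it whenever $H$ is soluble. Building on work of Chen and Du \cite{CD}, they also prove it for $G_0={\rm L}_2(q)$. The other groups of Lie rank one are treated, apart from a few cases, by Chen, Du and Li \cite{CD2,CDL}. Our first result allows every socle and almost every stabiliser.

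\begin{theorem}\label{t:1}
There is an absolute constant $N$ with the following property. Let $G$ be a base-two almost simple primitive group with socle $G_0$ and point stabiliser $H$. If $|G|>N$ and $(G_0,H)$ is not in Table $\ref{tab}$, then \eqref{star} holds.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{lll}\hline
G_0 & \mbox{Type of $H$} & \mbox{Conditions}\\ \hline
{\rm L}_n^{\pm}(q) & {\rm O}_n(q) & n\ge 3,\ q \mbox{ odd}\\
{\rm PSp}_n(q) & \GL_{n/2}^{\pm}(q) & n \ge 4,\ q \mbox{ odd}\\
{\rm P\O}_n^{\e}(q) & {\rm O}_k(q)\perp {\rm O}_{n-k}(q),\ {\rm O}_{n/2}(q^2) & n\ge 7,\ |n-2k|\le 2\\
E_8(q),\ E_7(q) & D_8,\ A_7 \mbox{ respectively} & \\
E_6^{\pm}(q),\ F_4(q) & C_4,\ A_1C_3 \mbox{ respectively} & q \mbox{ odd}\\
G_2(q),\ {}^3D_4(q) & A_1(q)^2,\ A_1(q)A_1(q^3) \mbox{ respectively} & \\
{}^2G_2(q) & 2\times {\rm L}_2(q) & \\ \hline
\end{array}
\]
\caption{The families excluded from Theorem \ref{t:1}}\label{tab}
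\end{table}

In the table the orthogonal groups may have any type, and when $k=n/2$ the two summands may be interchanged. Only finitely many groups in the table have soluble stabilisers. The next two theorems have no hypothesis on $H$.

\begin{theorem}\label{t:2}
There is an absolute constant $n_0$ such that \eqref{star} holds for every base-two primitive group with socle $A_n$ or ${\rm L}_n(q)$, where $n\ge n_0$ and $q$ is arbitrary.
\end{theorem}

\begin{theorem}\label{t:3}
Let $G$ be a base-two almost simple primitive group whose socle $G_0$ is of Lie type over $\F_q$. If $q$ and $|G\cap {\rm Inndiag}(G_0):G_0|$ are odd, and $q$ is sufficiently large in terms of the rank, then \eqref{star} holds.
\end{theorem}

\begin{corol}\label{c:4}
Property \eqref{star} holds for all but finitely many base-two almost simple primitive groups $G$ in each of the following classes:
\begin{itemize}
\item[{\rm (i)}] $G_0$ is alternating;
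\item[{\rm (ii)}] $G_0={\rm L}_n(q)$, and $n$ is odd or $G=G_0$;
\item[{\rm (iii)}] $G_0$ is linear, unitary or symplectic in characteristic $2$;
\item[{\rm (iv)}] $G_0$ is exceptional in odd characteristic, and $G$ does not contain ${\rm Inndiag}(G_0)$ if $G_0=E_7(q)$.
\end{itemize}
\end{corol}

\begin{remk}
\mbox{}
\begin{itemize}
\item[(a)] Outside Table \ref{tab}, we prove more for groups of Lie type other than ${\rm L}_2(q)$: almost every pair of points is a base (Theorem \ref{t:random}). Thus any prescribed number of vertices have a common neighbour when $|G|$ is large.
\item[(b)] By contrast, Theorem \ref{t:2} covers very sparse graphs. For example, take $G=\PGL_n(q)$ and $H={\rm PGO}_n^+(q)$, with $n$ a power of $2$ and $q\equiv 3 \pmod 4$. There is then just one regular suborbit (see Lemma \ref{l:II}), and the proportion of pairs that are bases has order $q^{1-n}$.
\item[(c)] We do not prove the full conjecture for almost simple groups, and we do not compute the constants. Apart from finitely many groups, the cases left open lie in Table \ref{tab} and are of three kinds: $q$ is even; the index in Theorem \ref{t:3} is even and Theorem \ref{t:2} does not apply; or $G_0$ is unitary, symplectic or orthogonal and $q$ is small compared with the rank.
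\end{itemize}
\end{remk}

Section \ref{s:random} combines the probabilistic method of Liebeck and Shalev \cite{LSh} with work of Burness, Guralnick and Saxl \cite{BGS} on algebraic groups. Parts of Theorem \ref{t:random} were known: see \cite{BGSS} for stabilisers in Aschbacher's collection $\mathcal{S}$, \cite[Section 2]{BGS} for inner-diagonal groups with algebraic stabilisers as $q\to\infty$, and \cite{BH} for soluble stabilisers. The other sections deal with actions in which most pairs need not be bases. We treat partitions in Section \ref{s:alt} by recolouring the edges of a bipartite graph, and quadratic forms in Section \ref{s:lin} by Fourier analysis and a construction with polynomial matrices. The main results are deduced in Sections \ref{s:12} and \ref{s:3}.

\medskip

\noindent\textbf{Notation.} We follow \cite{KL} for simple groups and for Aschbacher's collections $\C_1,\dots,\C_8,\mathcal{S}$. The defining characteristic is $p$, the identity component of an algebraic group $X$ is $X^\circ$, and $m_2$ is the $2$-part of an integer $m$. The letters $c$ and $C$ in estimates denote positive constants, which may change from line to line. If a finite group $K$ acts unitarily on a space, then $e_K$ is the orthogonal projection onto its fixed vectors.

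\section{Preliminaries}

\subsection{Probabilistic methods}

Let $Q(G)$ be the proportion of pairs in $\O^2$ that are not bases. If $Q(G)<1/m$, then any $m$ vertices have a common neighbour. The proportion of points fixed by $x \in G$ is $\fpr(x)=|x^{G_0}\cap H|/|x^{G_0}|=|x^G\cap H|/|x^G|$, and as in \cite{LSh} we have
\begin{equation}\label{e:Q}
Q(G)\le \sum_x \fpr(x),
\end{equation}
where $x$ runs over the elements of prime order in $H$. If a set $\mathcal{X}$ of these elements contains $x^{G_0}\cap H$ whenever it contains $x$, then its contribution is at most
\begin{equation}\label{e:AB}
|\mathcal{X}|^2/\min_{x\in\mathcal{X}}|x^{G_0}|.
\end{equation}

\subsection{Algebraic groups}\label{ss:alg}

Write $G_0=O^{p'}(\bG_\s)$, where $\bG$ is a simple adjoint algebraic group of dimension $d$ and rank $\ell\ge 2$, and $\s$ is a Steinberg endomorphism. Whenever we use this notation, constants may depend on $\ell$, and for Suzuki and Ree groups $q$ denotes the square root of the field size. We write $\Aut(\bG)$ for the group of algebraic automorphisms.

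A subvariety $Y$ of bounded degree in a bounded power of $\Aut(\bG)$, or of the simply connected cover of $\bG$, contains $O(q^{\dim Y})$ points fixed by $\s$ (see \cite[Theorem 4.2]{LP}). A connected $\s$-stable subgroup $S$ has $|S_\s|\ge (q-1)^{\dim S}$.

An automorphism $x$ of $G_0$ of prime order $r$ is either \emph{algebraic}, meaning that it is induced from $\Aut(\bG)$, or of \emph{field type}. In the latter case $\la x\ra$ is generated by the restriction of a Steinberg endomorphism $\rho$ with $\rho^r=\s$, and $|x^{G_0}|\ge cq^{(1-1/r)d}$; see \cite[Chapter 4]{GLS}.

\begin{thm}\label{t:max}
Let $H$ be a core-free maximal subgroup of $G$. Then one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $|H\cap\bG_\s|$ is bounded in terms of $\ell$;
\item[{\rm (b)}] $H=N_G(O^{p'}(\bG_\tau))$, where $\tau$ is a Steinberg endomorphism and $\tau^k=\s$ for a prime $k$;
\item[{\rm (c)}] $H$ is the stabiliser in $G$ of a proper $\s$-stable subgroup $X=N_{\bG}(X^\circ)$ of positive dimension and bounded degree, which is parabolic or reductive.
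\end{itemize}
\end{thm}

For exceptional groups see \cite{LSe,LSm}, where the subgroups $X$ are listed. For classical groups this is Aschbacher's theorem together with Steinberg's theorems on representations in the defining characteristic; see \cite{BHR,KL,LSc}. The next statement is contained in \cite[Theorems 4--7 and 9]{BGS}.

\begin{thm}\label{t:bgs}
Let $X$ be a positive-dimensional maximal closed subgroup of $\bG$ that does not correspond to a row of Table $\ref{tab}$, and assume $(\bG,X)\ne (E_6,A_1A_5)$. Then either
\begin{itemize}
\item[{\rm (i)}] $X\cap X^g=1$ for generic $g\in\bG$; or
\item[{\rm (ii)}] $\dim(X\cap X^g)>0$ for all $g\in \bG$.
\end{itemize}
Conclusion {\rm (i)} holds for the normaliser of a maximal torus. It also holds for each irreducible maximal subgroup of positive dimension in a classical group of degree $n>8$, other than the stabiliser of a form or of a decomposition into two summands.
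\end{thm}

The pair $(E_6,A_1A_5)$ satisfies (ii) in characteristic $0$ by \cite[Theorem 7]{BGS}. It is defined over $\mathbb{Z}$, and $\dim(X\cap X^g)$ is upper semicontinuous on the irreducible group scheme $E_6$ over $\mathbb{Z}$. So it satisfies (ii) in every characteristic. (For $p=2$ this amends the entry in \cite[Theorem 7(iv)]{BGS}.)

\section{Random bases}\label{s:random}

\begin{thm}\label{t:random}
Let $G$ be a base-two almost simple primitive group of Lie type, where $G_0\ne {\rm L}_2(q)$ and $(G_0,H)$ is not in Table $\ref{tab}$. Then $Q(G)\to 0$ as $|G|\to\infty$.
\end{thm}

By passing to subsequences, we may assume that either the rank tends to infinity, or the rank is fixed and $q\to\infty$.

\subsection{Classical groups of large dimension}

Let $V$ be the natural module and let $n=\dim V$ be large. All estimates in this subsection are uniform in $q$.

\begin{lem}\label{l:red}
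Either $H\in\C_4\cup\C_6\cup\C_7\cup\mathcal{S}$, or $H\in\C_2\cup\C_3\cup\C_5$ and the number $t$ of summands, or the degree $t$ of the field extension, is at least $3$.
\end{lem}

\begin{proof}
We go through the other subgroups in \cite[Section 3.5]{KL} that are not in Table \ref{tab}. We have $|H|^2>|G|$, and so $b(G)>2$, in the following cases: $H$ is parabolic; $H$ has type $\Sp_n(q)$ in ${\rm L}_n^\pm(q)$; $H$ has type $\Sp_k(q)\perp\Sp_{n-k}(q)$ with $k \le n/2$, $\Sp_{n/2}(q^2)$ or ${\rm O}_n(q)$ in a symplectic group; or $H$ has type $\GL^\pm_{n/2}(q)$ or $\Sp_{n-2}(q)$ in an orthogonal group. If $V$ is orthogonal and $W,W'$ are $k$-spaces with $n-2k\ge3$, then $(W+W')^\perp$ contains independent perpendicular vectors, one of them singular. The associated Siegel transformation fixes $W$ and $W'$.

It remains to consider subgroups of ${\rm L}_n^\pm(q)$ of type $\GL_k\times\GL_{n-k}$ over $\bar\F_q$, and subgroups defined over $\F_{q^{1/2}}$, including unitary subgroups of ${\rm L}_n(q)$. Put $q_0=q$ in the first case and $q_0=q^{1/2}$ in the second. A point $\a$ is determined by a structure $t_\a$ on $V$. This is an endomorphism with quadratic minimal polynomial in the first case, and a semilinear involution or Hermitian form in the second.

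Suppose $\{\a,\b\}$ is a base. The connected stabiliser $S$ of $t_\a$ and $t_\b$ in the ambient group $\SL_n$, $\Sp_n$ or $\SO_n$ is defined over $\F_{q_0}$, and $\dim S\ge n/2-1$. Indeed, in the first case a generic pair preserves a decomposition into planes and lines, and in the second $S$ is the connected centraliser of an element. A subgroup of index at most $2$ in $S(\F_{q_0})$ consists of scalars. Hence $(q_0-1)^{\dim S}\le|S(\F_{q_0})|\le 2(q+1)$, which forces $q_0=2$.

Since $|S(\F_2)|$ is bounded, a rational Borel subgroup of $S$ has unipotent radical of bounded dimension, and its torus contains a split subtorus $T$ of bounded codimension. So $T$ has at least $n/3$ weights $\chi$ on $V$. The spaces $V_\chi+V_{-\chi}$ decompose $V$ compatibly with $t_\a$, $t_\b$ and the underlying form, and at least $n/12$ of them have dimension at most $12$. As $q\le4$, three of these summands are isomorphic, with all their structure. The derived subgroup of the resulting $S_3$ gives a nontrivial element of $G_0$ fixing $\a$ and $\b$, a contradiction.
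\end{proof}

\begin{prop}\label{p:large}
Theorem $\ref{t:random}$ holds when $n\to\infty$.
\end{prop}

\begin{proof}
Put $\kappa=1$ for linear and unitary groups, and $\kappa=1/2$ otherwise. Let $x\in G$ have prime order $r$. If $x\in\PGL(V)$, lift it to $\bar V=V\otimes\bar\F_q$. Let $\nu(x)$ be the codimension of a largest eigenspace and let $D(x)\ge n\nu(x)$ be the codimension of the centraliser in $\End(\bar V)$. The centraliser orders in \cite[Chapter 3]{BGb} give
\[
|x^{G_0}|=q^{\kappa D(x)+O(n)},\qquad |x^{G_0}|\ge q^{2\kappa n\nu(x)-O(\nu(x)^2)}.
\]
If $x\notin\PGL(V)$, they give $|x^{G_0}|=|G_0|^{1-1/r}q^{O(n)}$, and the right-hand side is an upper bound for every $x$ of order $r$.

We claim that $H$ has $q^{O(n\log n)}$ conjugacy classes, and that each $x\in H$ of prime order satisfies
\begin{equation}\label{e:third}
|x^H|\le |x^G|^{1/3}q^{O(n\log n)}.
\end{equation}
For $H\in\C_6\cup\C_7\cup\mathcal{S}$ this holds because $|H|\le q^{O(n\log n)}$; see \cite{Lie}. Otherwise, let $H^*$ be the product of the classical factors of $H$, retaining only a factor of largest degree if $H\in\C_4$. Then $|H:H^*|\le q^{O(n\log n)}$ and $|H^*|\le|G_0|^{1/3}q^{O(n)}$, and $H^*$ has $q^{O(n)}$ classes by \cite{FG}. Applying the estimates above to the factors of $H^*$ proves \eqref{e:third} if $x\notin\PGL(V)$ or $H\in\C_5$.

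For the remaining cases, note that $\dim{\rm Hom}(\cdot,\cdot)$ is a positive semidefinite form on finite-dimensional $\bar\F_q[x]$-modules, by the Jordan form. If $H\in\C_2\cup\C_3$, then $x$ permutes $t$ summands $V_i$ of $\bar V$, each of dimension $m=n/t$. Suppose its $j$th orbit has length $t_j$, and that its fixed space on the corresponding part of $\bigoplus\End(V_i)$ has dimension $c_j$. The sum of the $V_i$ in this orbit has endomorphism algebra of dimension $t_jc_j$. By the Cauchy--Schwarz inequality,
\[
n^2-D(x)\le\Big(\sum_j\sqrt{t_jc_j}\Big)^2\le t\sum_jc_j.
\]
Thus $|x^{H^*}|\le q^{\kappa(tm^2-\sum c_j)+O(n)}\le q^{\kappa D(x)/t+O(n)}$. If $H\in\C_4$, write $x=x_1\otimes x_2$, where $x_1$ has the smaller degree $a\ge 2$. Triangularising $x_1$ on its $a^2$-dimensional matrix algebra and applying Cauchy--Schwarz gives $D(x)\ge a^2D(x_2)$. This proves the claim.

If $x\notin\PGL(V)$ or $\nu(x)>n^{1/3}$, then $|x^G|\ge q^{cn^{4/3}}$. By the claim, these elements contribute at most $q^{O(n\log n)-cn^{4/3}}$ to \eqref{e:Q}.

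For $s\le n^{1/3}$, the number of $x\in H$ with $\nu(x)=s$ is at most $q^{(2\kappa/3+o(1))ns}$. To see this, scale so that $\rk(x-1)=s$, and note that a classical group of degree $m$ has at most $q^{2\kappa ms+O(s^2)}$ such elements.
\begin{itemize}
\item For $\C_2$, at most $2s$ summands are affected. The count is at most $n^{O(s)}q^{2\kappa ms+O(s^2)}$ if each summand is fixed. Otherwise $m\le s$, and it is $n^{O(s)}q^{O(s^3)}$.
\item For $\C_3$, $\C_4$ and $\C_5$, the element $x$ is respectively linear over the extension field, trivial on the smaller tensor factor, or defined over the subfield. The count is at most $q^{2\kappa ns/3+O(s^2)}$.
\item For $\C_6$ we have $|H|\le q^{O(\log^2n)}$. For an alternating or symmetric group on its fully deleted permutation module, the count is $n^{O(s)}$.
\item In all other cases $\nu(x)\ge\sqrt n/2$, by \cite[Lemma 3.7]{LSh} and \cite[Theorem 7.1]{GS}.
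\end{itemize}
By \eqref{e:AB}, these elements contribute at most $\sum_{s\ge1}q^{-(2\kappa/3-o(1))ns}=o(1)$.
\end{proof}

\subsection{Groups of bounded rank}

We now use the notation of Section \ref{ss:alg}, with $q$ large. In case (c) of Theorem \ref{t:max}, let $\tilde X$ be the stabiliser of $X$ in $\Aut(\bG)$.

\begin{lem}\label{l:gen}
In case {\rm (c)}, we have $2\dim X<d$ and $\tilde X\cap\tilde X^g=1$ for generic $g\in\bG$.
\end{lem}

\begin{proof}
Since $b(G)=2$ and $q$ is large, $X\cap X^g$ is finite for some $g$, and hence for generic $g$. So $X$ is reductive. A proper reductive subgroup has no dense double coset \cite{Bru}, whence $2\dim X<d$.

There are finitely many $X$-classes of elements of a given prime order in $\tilde X$. If $x,x'\in\tilde X$ are $\bG$-conjugate, then
\begin{equation}\label{e:inc}
\{(y,g): y\in x^X,\ g \in \bG,\ y^g\in x'^X\}
\end{equation}
has pure dimension $d+\dim x^X+\dim x'^X-\dim x^{\bG}$. In particular, as in \cite{BGS}, $X\cap X^g$ is generically trivial if $2\dim x^X<\dim x^{\bG}$ for all $x\in X$ of prime order.

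\emph{Step 1: $X\cap X^g$ is generically trivial.} Theorem \ref{t:bgs} applies if $X$ is maximal or normalises a maximal torus. Suppose next that $\bG$ is classical of degree $n>8$. The remaining subgroups either permute $t\ge3$ pairwise non-isomorphic irreducible $X^\circ$-summands primitively, or have $X^\circ$ irreducible. By the definition of Aschbacher's collections they preserve no further form. So a maximal overgroup of $X$ satisfies Theorem \ref{t:bgs}(i). For $n\le 8$ and for exceptional groups, the lists in \cite{BHR,LSm} leave two cases, which we check directly.

The first is $X=A_2T_2.2$ in $D_4$. Nontrivial classes of $\bG$ have dimension at least $10$, so we may assume $\dim x^X>4$. If $x\notin X^\circ$, then $x$ is an involution inverting a maximal torus, and the two class dimensions are $7$ and $16$. Otherwise $x$ is regular on $A_2$ and $\dim x^X=6$. Its minimal polynomial then has degree at least $3$ on each of the three $8$-dimensional modules, so $\dim x^{\bG}>12$.

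The second is $X=B_2^2.2$ in $F_4$, with $p=2$. Root elements of $\bG$ in $X$ have class dimensions $4$ and $16$ (see \cite{Law}). All other involutions have $\dim x^{\bG}\ge22$ and $\dim x^X\le10$, except those inverting a maximal torus of $X$, where the dimensions are $12$ and $28$. Now let $x$ have odd order. The roots of $\bG$ of each length form a system $D_4$. It consists of eight roots $\pm\b_i$ of $X$ and sixteen roots $\frac12(\pm\b_1\pm\b_2\pm\b_3\pm\b_4)$. Suppose exactly $j\ge1$ of the $\b_i$ are nontrivial on $x$. Then at least eight of the sixteen are nontrivial. If $j=4$, then more than eight are, since otherwise the trivial ones form a parity class and $\b_i(x)^2=1$. So more than $2j$ are nontrivial, and $\dim x^{\bG}>2\dim x^X$.

\emph{Step 2: graph automorphisms.} Suppose $\tilde X\cap\tilde X^g$ is generically nontrivial. By Step 1, there is a coset of prime order in $\Aut(\bG)/\bG$ that contains exactly one element of the generic intersection. So a variety \eqref{e:inc} maps generically bijectively to $\bG$. Replacing $g$ by $g^{-1}$ shows that we may take $x'=x$. Hence there is a graph automorphism $x$ of prime order with
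\begin{equation}\label{e:half}
\dim x^{\bG}=2\dim x^X.
\end{equation}
If $x$ is an involution, then also $2\dim x^X\le\dim X+\rk X$.

In type $D_\ell$, an involutory graph automorphism has class dimension $s(2\ell-s)$ with $s$ odd, contrary to \eqref{e:half}. For triality, \eqref{e:half} requires $\dim x^X\in\{7,10\}$. But $X^\circ$ is $T_4$, $A_2$ or $A_2T_2$, so $\dim x^X$ is even and at most $8$.

In type $A_{n-1}$, we have $\dim x^{\bG}=n(n\pm1)/2-1$, where the minus sign requires $n$ even. Here $X$ permutes at least three summands, or preserves a tensor decomposition, or $X^\circ$ is simple and irreducible and preserves no form. In each case $\dim X+\rk X\le n^2/3+n-2$ (use \cite{Lub} in the last). With \eqref{e:half}, this leaves only $n=6$, with $x$ defined by an alternating form and $\dim x^X=7$. Then $X^\circ=A_1^3T_2$ or $A_1A_2$. But such an $x$ has $\dim x^X\in\{2,4\}$ in the first group and $\dim x^X=5$ in the second.

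In type $E_6$, we need $\dim x^X\in\{13,21\}$, so $X^\circ$ is $A_2^3$, $D_4T_2$ or $A_2G_2$. For $A_2^3$, the element $x$ induces a graph automorphism on each factor, or swaps two factors and is inner on the third. So $\dim x^X\in\{15,8,12\}$. For $D_4T_2$, it is inner on $D_4$ and inverts $T_2$, or is outer on $D_4$ and reflects $T_2$. So $\dim x^X$ is even. For $A_2G_2$, we must have $\dim x^{\bG}=26$, with $x$ outer on $A_2$ and nontrivial on $G_2$. The Lie algebra of $\bG$ has sections $8\otimes1$, $1\otimes14$ and $8\otimes7$, on which $x-1$ has rank at least $3$, $6$ and $18$. This gives $\dim x^{\bG}\ge27$, a contradiction.
\end{proof}

\begin{prop}\label{p:bdd}
Theorem $\ref{t:random}$ holds when the rank is fixed and $q\to\infty$.
\end{prop}

\begin{proof}
We consider the cases of Theorem \ref{t:max}. Put $H_1=H\cap\bG_\s$, so $|H:H_1|=O(\log q)$. Case (a) follows at once from \eqref{e:AB}.

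In case (c), the set of $g$ with $\tilde X\cap\tilde X^g\ne1$ lies in a proper subvariety of bounded degree. So the proportion of pairs fixed by a nontrivial algebraic automorphism is $O(q^{-1})$. By the Lang--Steinberg theorem in $X$, a coset of $H_1$ contains $O(q^{(1-1/r)\dim X})$ elements of field type and order $r$. By \eqref{e:AB} they contribute $O(q^{-(1-1/r)(d-2\dim X)})=O(q^{-1/2})$. Summing over the cosets gives the result.

Now consider (b), and put $q_0=q^{1/k}$. If $k=2$, then $\bG_\tau\cap(\bG_\tau)^g=C_{\bG}(y)_\tau$ for $g\in G_0$, where $y=g^{-1}g^\tau$ is inverted by $\tau$. This centraliser has positive dimension, so $b(G)>2$. Hence $k\ge3$.

An algebraic $x \in H$ with $\dim x^{\bG}=e$ has $\fpr(x)=O((q_0/q)^e)$. Here $e>\ell$, and these elements lie in a variety of bounded degree and dimension at most $e+\ell$. Their total contribution is
\[
O\Big(\sum_{e>\ell}q_0^{\ell-(k-2)e}\Big)=O(q_0^{-(k-2)})=O(q^{-1/3}).
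\]
The elements of field type and order $r$ in one coset contribute $O(q^{(2/k-1+1/r)d})$. This is $O(q^{-d/10})$ unless $k=3$ and $r\le3$, which involves a bounded number of cosets. By \cite[Chapter 4]{GLS}, each such coset contains $O(q_0^{(d+\ell)/2})$ involutions and $O(q_0^{d-\ell})$ elements of order $3$. So \eqref{e:AB} again gives $o(1)$.
\end{proof}

Theorem \ref{t:random} follows from Propositions \ref{p:large} and \ref{p:bdd}.

\section{Actions on partitions}\label{s:alt}

Let $G=A_n$ or $S_n$ act on the partitions of $\{1,\dots,n\}$ into $a$ parts of size $b$. Assume that $n$ is large and $G$ is base-two. By \cite[Theorems 1.1 and 1.2]{MS}, we have $b\ge3$, and either $a\ge b+3$, or $a=b+2$ and $G=A_n$. In particular, $a$ is large. As in James \cite{Jam}, we describe pairs of partitions by bipartite graphs.

Fix $\a,\b\in\O$. Call the parts of $\a$ \emph{rows} and those of $\b$ \emph{columns}. Let $M$ be the $b$-regular bipartite multigraph in which each $i\in\{1,\dots,n\}$ is an edge joining its row to its column. A \emph{colouring} is an assignment of $a$ colours to the edges, each used exactly $b$ times. It determines a point $\gamma\in\O$. Note that a bipartite multigraph with $tb$ edges and maximum degree at most $t$ can be properly edge-coloured with $t$ colours, each used $b$ times: apply K\"onig's theorem, and equalise by exchanging two colours along paths.

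\subsection{The case $a\ge b+3$}

Choose a proper colouring uniformly at random. Consider the incidence graph between rows and colours, and its bipartite complement. Let $\Gamma$ be the one with smaller valency $k$, so $3\le k\le a/2$. The stabiliser of $\a$ and $\gamma$ in $S_n$ is the group of automorphisms of $\Gamma$ that preserve the two sides.

\begin{lem}\label{l:spread}
Let $J$ be a set of $a-t$ colours, where $t>0$. Let $\mathcal{E}$ be an event specifying the neighbourhoods in $\Gamma$ of some colours in $J$, and let $F$ be a set of possible edges at the other colours in $J$. Then
\[
\mathbb{P}(\mathcal{E}\mbox{ and }F\subseteq\Gamma)\le(k/t)^{|F|}\,\mathbb{P}(\mathcal{E}).
\]
\end{lem}

\begin{proof}
The edges of $M$ with colours $c$ and $d$ form paths and even cycles. Among the paths of odd length, as many have an excess of $c$ as have an excess of $d$. Suppose a row $r$ meets exactly one of the two colours. Exchange them on the path starting at $r$. If this path is odd, also exchange them on a uniformly random odd path of the opposite excess. This random operation is symmetric, so it preserves the uniform distribution. Its only effect on $\Gamma$ is to exchange $c$ and $d$ at $r$, and in the opposite direction at one other row.

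Let $rc\in F$, and let $\mathcal{E}'$ be the event that $\mathcal{E}$ holds and $F\setminus\{rc\}\subseteq\Gamma$. For $d\notin J$, the operation shows that $\mathbb{P}(\mathcal{E}',\,rc\in\Gamma)\le\mathbb{P}(\mathcal{E}',\,rd\in\Gamma)$. Summing over $d$ gives $t\,\mathbb{P}(\mathcal{E}',\,rc\in\Gamma)\le k\,\mathbb{P}(\mathcal{E}')$. Now use induction on $|F|$.
\end{proof}

The distribution of $\Gamma$ need not be uniform. However, the lemma is enough to run an asymmetry argument of the kind used for random regular graphs (compare \cite{Bol}).

\begin{prop}\label{p:part1}
If $a\ge b+3$ and $n$ is large, then \eqref{star} holds.
\end{prop}

\begin{proof}
We show that $\{\a,\gamma\}$ is a base with probability $1-o(1)$, uniformly in $M$. By symmetry the same holds for $\{\b,\gamma\}$, and the result follows.

First assume $k\ge4000$, and put $j=\lceil k/100\rceil$. By Lemma \ref{l:spread} and Markov's inequality, two given rows have at least $0.9k$ common neighbours with probability at most
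\[
\binom aj\binom{\lceil0.9k\rceil}{j}^{-1}\Big(\frac{k}{0.99a}\Big)^{2j}\le(1.2k/a)^{k/100}\le a^{-3}.
\]
So we may assume there is no such pair of rows. An automorphism moving $s$ colours then moves at most $10s$ rows, since each moved row has more than $k/10$ moved neighbours. There are at most $2a^{11s}$ such permutations. For each one, choose $m=\lceil s/100\rceil$ disjoint pairs consisting of a moved colour and its image, and condition on the neighbourhoods of the first members. By the lemma, the permutation is an automorphism with probability at most $(k/0.9a)^{km}\le a^{-30s}$. The sum over $s\ge1$ is $o(1)$.

Now assume $k<4000$. Suppose an automorphism of prime order $r$ moves exactly $x$ vertices. Let $y$ be the number of fixed vertices adjacent to a moved vertex, and let $m$ be the number of edges meeting a moved vertex. Each of these $y$ vertices has at least two moved neighbours, so
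\[
m\ge 3x/2+y,\qquad y\le kx/2.
\]
Thus $v=x+y$ vertices span at least $(1+\eta)v$ edges, where $\eta=1/(k+2)$. By Lemma \ref{l:spread}, the expected number of such sets with $v\le\zeta a$ is at most $\sum_v(C(v/a)^\eta)^v=o(1)$, if $\zeta$ is a small constant. So we may assume $x\ge\zeta'a$, where $\zeta'=2\zeta/(k+2)$.

Given $r$, $x$ and $m$, there are at most $C^aa^{x(1-1/r)}$ permutations. Each preserves at most
\[
\binom{a^2}{ka-m}\binom{a^2}{m/r}\le C^aa^{ka-m(1-1/r)}
\]
graphs of the required kind. As $(m-x)(1-1/r)\ge x/4$, at most $C^aa^{ka-\zeta'a/4}$ graphs remain in total. Apply Lemma \ref{l:spread} with $t=\lceil\zeta'a/8k\rceil$. Each graph has probability at most $C^aa^{-ka+\zeta'a/8}$, so their total probability is $o(1)$.
\end{proof}

\subsection{The case $a=b+2$}

Here $G=A_n$. We use colourings with one \emph{special} colour, which occurs twice at exactly one row and twice at exactly one column, and with no other repetitions at any vertex. The remaining colours are \emph{ordinary}. To construct one, take a perfect matching of $M$ and an edge $e$ outside it. Give the special colour to $e$ and to $b-1$ edges of the matching, including those that meet $e$. Colour the other edges properly.

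Let $\Delta_\a$ be the graph joining each row to the colours that it misses, and define $\Delta_\b$ likewise for columns. Every vertex of $\Delta_\a$ has valency $2$, except for one row and the special colour, which have valency $3$ and are not adjacent. So all components but one are cycles. The remaining component is a \emph{theta graph} (three paths, called branches, between these two vertices) or a \emph{dumbbell} (a cycle through each, joined by a path called the bar). Each branch and each cycle contains an ordinary colour.

Call $\Delta_\a$ \emph{rigid} if it is a connected theta graph whose branches have distinct lengths. Then the stabiliser of $\a$ and $\gamma$ in $S_n$ is generated by a transposition, so $\{\a,\gamma\}$ is a base for $A_n$.

Two ordinary colours with no common neighbour divide their four neighbours into two pairs. A \emph{switch} at these colours replaces this pairing by one of the other two.

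\begin{lem}\label{l:switch}
Let $c$ be an ordinary colour. For all but at most $20$ colours $d$, there is a recolouring that performs a switch at $c,d$ in $\Delta_\a$, and leaves $\Delta_\b$ rigid if it was rigid before.
\end{lem}

\begin{proof}
Take $d$ ordinary, with no neighbour in common with $c$ in either graph. Suppose $\Delta_\b$ is rigid. If $c$ and $d$ lie on the same branch, then one of the two switches reverses a segment of that branch and preserves rigidity. If they lie on different branches, then one switch exchanges their tails. This preserves rigidity except for at most three positions of $d$ on each of the other two branches, which we exclude.

The edges of $M$ coloured $c$ or $d$ form cycles and four paths, whose ends are four rows and four columns. If a path joins two rows, exchange the colours on it. This switches $\Delta_\a$ and does not change $\Delta_\b$. Otherwise there are two odd paths $P_1,P_2$ with an excess of $d$, and two, $P_3,P_4$, with an excess of $c$. Exchanging colours on $P_1\cup P_3$ or on $P_1\cup P_4$ switches both graphs. The two choices give the two different switches of $\Delta_\b$, so one of them is as required.
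\end{proof}

\begin{prop}\label{p:part2}
If $a=b+2$ and $n$ is large, then \eqref{star} holds.
\end{prop}

\begin{proof}
We use Lemma \ref{l:switch} to make $\Delta_\a$ rigid, allowing at each step for either of the two switches. Repeating the argument with $\a$ and $\b$ interchanged then makes both graphs rigid.

If $\Delta_\a$ is disconnected, choose $c$ in a component with the fewest colours and $d$ in another component. One of these is a cycle, so either switch merges them. Thus we may assume $\Delta_\a$ is connected. If it is a theta graph, choose $d$ on a longest branch and $c$ on another branch, so that exchanging tails would give distinct lengths. The outcome is rigid or is a dumbbell.

So suppose $\Delta_\a$ is a dumbbell. If both cycles have fewer than $a/10$ colours, choose $c$ on a cycle and $d$ near the middle of the bar. Either outcome is a dumbbell in which some cycle has at least $a/10$ colours. Now choose $d$ on such a cycle and $c$ on the other one. They divide their cycles into paths from the trivalent vertices, of lengths $j,j'$ and $i,i'$ respectively. A switch gives a theta graph whose branches are the bar and two paths, of lengths $i+j,\,i'+j'$ or $i+j',\,i'+j$. For all but a bounded number of choices of $d$, both outcomes are rigid.
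\end{proof}

\section{Linear groups acting on quadratic forms}\label{s:lin}

Let $G_0={\rm L}_n(q)$, with $q$ odd and $n$ large, let $H$ have type ${\rm O}_n(q)$, and assume $b(G)=2$. All estimates are uniform in $q$. Write $[B]$ for the class of a nonsingular symmetric matrix $B$ modulo scalars, and regard $B$ as a form on $V=\F_q^n$. If $\a=[B_1]\in\O$, then $\O$ consists of the classes $[B]$ for which $\det B/\det B_1$ is an $n$th power.

\subsection{Bases}

A nondegenerate symmetric bilinear space with a self-adjoint operator $A$ is an orthogonal sum of cyclic primary subspaces. The cyclic spaces with characteristic polynomial $f$ are described as follows. Let $R=\F_q[z]/(f)$, and write $\{x\}$ for the representative of $x\in R$ of degree less than $\deg f$. For a unit $\theta$, let $R_\theta$ be the space $R$ in which $(x,y)$ is the coefficient of $z^{\deg f-1}$ in $\{\theta xy\}$, and let $A$ be multiplication by the class of $z$. Then
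\begin{equation}\label{e:weyl}
(x,(z-A)^{-1}y)=\{\theta xy\}/f(z).
\end{equation}
The discriminant of $R_\theta$ is the norm of $\theta$, up to a sign depending only on $\deg f$.

Call a monic irreducible polynomial $\pi$ \emph{asymmetric} if its set of roots is not preserved by any map $\zeta\mapsto\lambda\zeta^{\pm p^i}$ with $\lambda\in\F_q^\times$ and $0\le i<\log_pq$, other than the identity. Only $O(q^{m/2+1})$ irreducibles of degree $m$ are not asymmetric, since their roots satisfy a nontrivial relation $\zeta^{p^j\pm1}\in\F_q$ with $p^j\le q^{m/2}$.

Call a monic polynomial $f$ of degree $n$ \emph{good} if $f(0)$ is a nonzero $n$th power and $f$ has the following shape. If $-1$ is an $n$th power in $\F_q$, then $f=\pi$. Otherwise $f=\pi\pi'$, where the factors are irreducible of distinct odd degrees, both at least $n/3$. In each case $\pi$ is asymmetric. Good polynomials exist by the count above and the prime polynomial theorem modulo $z$.

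\begin{lem}\label{l:I}
Suppose $G\cap\PGL_n(q)=G_0$. If $[B]\in\O$ and $A=B^{-1}B'$ has good characteristic polynomial, then $[B']\in\O$ and $\{[B],[B']\}$ is a base. Such a $B'$ exists for every $[B]\in\O$.
\end{lem}

\begin{proof}
An automorphism of $G_0$ fixing both classes gives a map $\zeta\mapsto\lambda\zeta^{\pm p^i}$ preserving the eigenvalues of $A$, where $i$ and the sign record its field and graph parts. So an element of $G$ fixing both is represented by some $g\in\SL_n(q)$ that commutes with $A$. Thus $g\in\F_q[A]$ is self-adjoint, and $g^2=\mu$ is a scalar. Suppose $g$ is not a scalar.

If $\mu$ is a square, then $f=\pi\pi'$ and $-\det g$ is an $n$th power, a contradiction. If $\mu$ is a non-square, then $f$ is irreducible and $n$ is even. As $-1$ is an $n$th power, we have $(q-1)_2>n_2$ and $-\mu$ is a non-square. So $\det g=(-\mu)^{n/2}\ne1$, again a contradiction. Finally, $f$ is squarefree, so both discriminants occur among the spaces $R_\theta$. This gives the last assertion.
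\end{proof}

\begin{lem}\label{l:II}
Suppose $G\cap\PGL_n(q)\ne G_0$. Then $n$ is even and $B_1$ has plus type. There is a polynomial $f=F^2$ of degree $n$, where $F$ is a power of an irreducible of odd degree and $F(0)\ne0$, with the following property. If $[B]\in\O$ and $B^{-1}B'$ is cyclic with characteristic polynomial $\lambda^nf(z/\lambda)$ for some $\lambda\in\F_q^\times$, then $[B']\in\O$ and $\{[B],[B']\}$ is a base.
\end{lem}

\begin{proof}
The group ${\rm PGO}(B_1)$ has order at most $2$ modulo $G_0$, and it lies in $G_0$ if $n$ is odd. As $G=G_0H$, it follows that $n$ is even and $G$ contains the full stabiliser of $\O$ in $\PGL_n(q)$. Take a base $\{[B_1],[B_3]\}$, and let $f$ be the characteristic polynomial of $A=B_1^{-1}B_3$. A proper $A$-invariant orthogonal decomposition would give an involution fixing the base. So $A$ is cyclic and primary. The residue field of $R$ has odd degree, since otherwise a square root in $R$ of a non-square scalar fixes the base. Thus $f=F^2$, and $FR$ is totally isotropic of dimension $n/2$. Every unit of $R$ is a scalar times a square. So each pair in the statement is $\PGL_n(q)$-conjugate, and hence $G$-conjugate, to our base.
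\end{proof}

Fix distinct points $\a=[B_1]$ and $\b=[B_2]$, and let $s$ be the minimum of $\rk(B_2-\lambda B_1)$ over $\lambda\in\F_q$. We argue according to the size of $s$.

\subsection{Distant points}

We need a theorem of Larsen and Tiep \cite[Theorem A]{LT}: there is an absolute constant $c>0$ such that
\begin{equation}\label{e:LT}
|\chi(g)|\le\chi(1)^{1-c\log|g^S|/\log|S|}
\end{equation}
for every finite quasisimple group $S$ of Lie type, every $g\in S$ and every irreducible character $\chi$. The ranks used in the proof below are in the spirit of Gurevich and Howe \cite{GH}.

\begin{prop}\label{p:far}
If $s\ge n/500$, then $\a$ and $\b$ have a common neighbour.
\end{prop}

\begin{proof}
By the two lemmas, there is a base $\{\a,[B_3]\}$ such that $A=B_1^{-1}B_3$ is cyclic, say with characteristic polynomial $f$. Scale the $B_i$ to have the same determinant. The group $S=\SL_n(q)$ is transitive on the forms with this determinant, and we give this set the uniform probability measure. Let $K_i=\SO(B_i)$, and let $v$ be the indicator function of the $K_1$-orbit of $B_3$. Its mean satisfies
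\[
\delta\ge|K_1|^2/2|S|\ge q^{-n}/3.
\]
Let $w$ be the translate of $v$ by an element of $S$ taking $B_1$ to $B_2$. It suffices to prove that $\la v,w\ra>0$. Write $v_\chi$ and $w_\chi$ for the isotypic components.

\emph{Step 1: $|\la v_\chi,w_\chi\ra|\le C\chi(1)^{-c}\|v_\chi\|^2$.} Put $u=\lfloor s/10\rfloor$. There is a $u$-space $U$ that is totally isotropic for $B_1$ and nondegenerate for $B_2$. Indeed, suppose $j<u$ vectors have been chosen. On the space perpendicular to them for both forms, every nonzero combination of the forms has rank at least $s-4j\ge5$. By Gauss sums this space contains a vector that is isotropic for $B_1$ but not for $B_2$.

Let $u_1,\dots,u_u$ be a basis of $U$, let $W$ be the $B_2$-complement of $U$, and let $N\le S$ be the abelian group acting trivially on $U$ and $V/U$. Fix a nontrivial additive character $\psi$ of $\F_q$. The characters of $N$ are
\[
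1+\sum_iu_i\otimes\varphi_i\ \mapsto\ \psi\Big(\sum_i\varphi_i(\xi_i)\Big),\qquad \xi=(\xi_i)\in W^u.
\]
Let $\rk\xi$ be the dimension of the span of the $\xi_i$, and let $P_\xi$ be the corresponding projection. The maps $1+\sum a_{ij}u_i\otimes B_1(u_j,\cdot)$ with $(a_{ij})$ skew form a subgroup $Z$ of $N\cap K_1$. The character $\xi$ is trivial on $Z$ exactly when the matrix $(B_1(u_j,\xi_i))$ is symmetric.

Suppose $\rk\xi=r$, and change the basis of $U$ so that $\xi_i=0$ for $i>r$. The symmetry condition defines a subspace of $W^r$ of codimension at least $kr$, where $k=\lfloor(u-1)/2\rfloor$. This subspace contains $W_0^r$, where $W_0$ is the set of vectors of $W$ that are $B_1$-perpendicular to $U$. Now $B_2$ has rank at least $n-3u\ge7u$ on $W_0$. By Gauss sums, the proportion of any coset of $W_0^r$ with a prescribed $B_2$-Gram matrix is $q^{-r(r+1)/2}(1+\eta)$, where
\[
|\eta|\le\sum_{j\ge1}q^{2jr-7ju/2}=o(1).
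\]
The same estimate for $r-1$ shows that almost all tuples with this Gram matrix are linearly independent. By Witt's lemma, the independent ones form one orbit of $\SO(W)\le K_2$. So a random $\SO(W)$-conjugate of $\xi$ is trivial on $Z$ with probability at most $2q^{-kr}$. As $w_\chi$ is fixed by $K_2$, we get
\[
\|e_Zw_\chi\|^2\le2\la w_\chi,\Psi_Uw_\chi\ra,\qquad\mbox{where } \Psi_U=\sum_\xi q^{-k\rk\xi}P_\xi .
\]

The positive semidefinite operator $\Psi_U$ is the average of $g=1+\sum_{i=1}^kx_i\otimes\varphi_i$ over all $x_i\in U$ and $\varphi_i\in(V/U)^*$. The $K_2$-orbit of $U$ contains a proportion at least $c$ of all $u$-spaces. The average of $\Psi_U$ over all $u$-spaces acts on $w_\chi$ as the scalar $\mathbb{E}\chi(g)/\chi(1)$. With probability at least $1-q^{-cn^2}$ we have $\rk(g-1)\ge k/2$, and then $|g^S|\ge q^{cn^2}$. So \eqref{e:LT} gives $\|e_Zw_\chi\|\le C\chi(1)^{-c}\|w_\chi\|$. Since $v_\chi$ is fixed by $Z$ and $\|w_\chi\|=\|v_\chi\|$, Step 1 follows.

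\emph{Step 2: if $\tau$ is a transvection, then $t_\chi:=\chi(\tau)/\chi(1)+q^{2-n}\ge\frac12\chi(1)^{-C/n}$.} Restricting $\chi$ to the group of transvections with a given centre shows that $\chi(\tau)/\chi(1)\ge-1/(q^{n-1}-1)$. So $t_\chi\ge q^{1-n}$. Let $r$ be the largest rank of a constituent of $\chi|_N$. All characters of rank $r$ are conjugate under $N_S(N)$, so $\chi(1)\ge q^{rn/2}$. This settles the case $r\ge u-1$. Otherwise, the averaging identity above with $k=1$ gives
\[
\eta+(1-\eta)\chi(\tau)/\chi(1)\ge q^{-r},
\]
where $\eta\le2q^{-u}$ is the probability that $g=1$. Hence $t_\chi\ge q^{-r}/2\ge\frac12\chi(1)^{-2/n}$.

\emph{Step 3: $\sum_\chi t_\chi\|v_\chi\|^2\le\delta q^{-n+o(n)}$.} The sum equals $\delta(\rho+q^{2-n})$, where $\rho$ is the probability that a random transvection keeps $B_3$ in its $K_1$-orbit. Identify $(V,B_1,A)$ with some $R_\theta$. A transvection $1+x_0\otimes\varphi$ adds $\varphi\varphi'$ to the quadratic form of $B_3$, where $\varphi'=2B_3(x_0,\cdot)+B_3(x_0,x_0)\varphi$. So it replaces $A$ by $A+xy^*+yx^*$ for certain $x,y\in R$, where $x^*=(x,\cdot)$. There are at least $q^{2n-2}$ pairs $(x_0,\varphi)$, and at most $q$ of them give the same $(x,y)$. By \eqref{e:weyl}, the characteristic polynomial is unchanged only if
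\begin{equation}\label{e:ret}
\{\theta x^2\}\{\theta y^2\}=h(h-2f),\qquad\mbox{where } h=\{\theta xy\}.
\end{equation}
It suffices to show that this has at most $q^{n+o(n)}$ solutions.

Recall that a nonzero polynomial of degree at most $2n$ has $q^{o(n)}$ divisors. If $h=0$, then $xy=0$, which has at most $q^n$ solutions for each value of $\gcd(x,f)$. If $h\ne0$, fix $e=\gcd(x,y,f)$ and put $e'=\gcd(e^2,f)$. Since $e'$ divides $h$, there are at most $q^{n-\deg e'}$ choices for $h$. Then \eqref{e:ret} leaves $q^{o(n)}$ choices for $x^2$ and $y^2$. Suppose an irreducible $\pi$ has multiplicities $m$ in $f$ and $j$ in $e$. If $2j<m$, then $x^2,xy,y^2$ determine $(x,y)$ modulo $\pi^{m-j}$, up to sign. If $2j\ge m$, then there are at most $q^{m\deg\pi}$ pairs modulo $\pi^m$. So at most $q^{\deg e'+o(n)}$ pairs $(x,y)$ have these three products, as required.

Since $\chi(1)\ge q^{n/2}$ for $\chi\ne1$, the three steps give
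\[
|\la v,w\ra-\delta^2|\le q^{-cn}\sum_\chi t_\chi\|v_\chi\|^2\le\delta q^{-n-cn+o(n)}<\delta^2. \qedhere
\]
\end{proof}

\subsection{Nearby points}

Use $B_1$ as the inner product on $V$. After scaling, we can write $B_2=1+YDY^*$, where $Y:\F_q^s\to V$ is injective and $D$ is symmetric and invertible. Put $\Gamma=Y^*Y$ and $d=\det(1+D\Gamma)$, which is a nonzero $n$th power. By Witt's lemma, the pair of forms is determined up to congruence by $D$, $\Gamma$ and the isometry type of $V$. The next lemma uses the matrix fraction technique from linear systems theory (see \cite{Kai}).

\begin{lem}\label{l:real}
Let $F_1,F_2$ be coprime monic polynomials of degree $m\ge10s$, each a power of an irreducible other than $z$. Put $f_i=F_i^2$ for $i=1,2$, or put $f_i=(z-c_i)F_i^2$ for $i=1,2$, where $c_1,c_2\in\F_q^\times$ are distinct and are not roots of $F_1F_2$. Suppose $f_1(0)=df_2(0)$. Then there are a nondegenerate space $E$, a self-adjoint operator $A$ on $E$, and an injection $Y:\F_q^s\to E$ with $Y^*Y=\Gamma$, such that $A$ and $(1+YDY^*)^{-1}A$ are cyclic with characteristic polynomials $f_1$ and $f_2$.
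\end{lem}

\begin{proof}
We first show that it suffices to find a symmetric $s\times s$ matrix $M$ over $\F_q(z)$, with $M(0)=D^{-1}$ and $M(\infty)=D^{-1}+\Gamma$, satisfying three conditions:
\begin{itemize}
\item[(i)] $f_1M$ is polynomial, and is congruent to a unit times $yy^T$ modulo $f_1$, for some vector $y$;
\item[(ii)] $f_2$ divides the common denominator of $M^{-1}$;
\item[(iii)] $x^TMx$ is non-constant for each nonzero $x\in\F_q^s$.
\end{itemize}
By (i) and \eqref{e:weyl}, we have $(M-D^{-1})/z=Y^*(z-A)^{-1}Y$ on a suitable space $E=R_\theta$, where $R=\F_q[z]/(f_1)$ and $Y$ is given by the entries of $y$. Letting $z\to\infty$ gives $Y^*Y=\Gamma$, and $Y$ is injective by (iii). Moreover,
\[
M^{-1}=D-zDY^*\big(z(1+YDY^*)-A\big)^{-1}YD.
\]
So $f_2$ divides the minimal polynomial of $(1+YDY^*)^{-1}A$ by (ii), as required.

Put $M_0=D^{-1}+\Gamma$ if $f_i=F_i^2$. Otherwise, obtain $M_0(z)$ from this form by multiplying one entry of a diagonalisation by $(z-c_2)/(z-c_1)$. As $f_1(0)=df_2(0)$, we can write $D^{-1}=L^TM_0(0)L$ with $\det L=F_2(0)/F_1(0)$. We will take $M=P^TM_0P$, where $P(0)=L$ and $P(\infty)=1$. If $s=1$, then $P=F_2/F_1$ works, so assume $s\ge2$. Choose the basis so that $L$ is a direct sum of companion matrices. Thus the standard row vectors satisfy $e_iL=e_{i+1}$, unless $i$ is the last index of a block.

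Define $(s-1)\times s$ matrices $R_1$ and $R_2$ as follows. Row $i$ of $R_1$ is $z^2e_{i+1}+(1+a_iz)e_i$, with $a_i\in\F_q$ to be chosen. Row $i$ of $R_2$ is $(z-1)^2e_{i+1}+ze_i$ if $i$ is not last in its block. Otherwise it is $z^2e_{i+1}+e_iL+b_ize_i$, where $b_i+L_{ii}\ne0$. Both matrices have full rank at every $z\in\bar\F_q$. This is clear at $z=0$. For $R_2$ at $z=1$, use the first $s-1$ columns, and in all other cases use the last $s-1$.

Let $w_j$ be the column of signed maximal minors of $R_j$, so that adjoining a first row $r$ gives determinant $rw_j$. On rows of degree at most $t$, where $t\ge1$, the kernel of $r\mapsto rw_j$ consists of combinations of the rows of $R_j$ and has dimension $(s-1)(t-1)$. So the image consists of all polynomials of degree at most $t+2s-2$. Put $m_0=m-2s+2$. We can therefore adjoin first rows $r_j$, with leading term $z^{m_0}e_1$, to obtain square matrices $N_j$ with
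\[
\det N_j=F_j,\qquad N_2(0)=N_1(0)L.
\]
(First choose the constant terms, and then apply surjectivity with $t=m_0-2$.) Set $P=N_1^{-1}N_2$. This has the required values at $0$ and $\infty$.

Let $\zeta$ be a root of $F_1$. The scalar $(w_1^TM_0w_1)(\zeta)$ is a polynomial in the $a_i$, of degree at most $2$ in each. It is nonzero, because the points $\la w_1(\zeta)\ra$ are dense in projective space as the $a_i$ vary over $\bar\F_q$. Since $q\ge3$, we can choose the $a_i\in\F_q$ so that it does not vanish. Locally at $F_1$ we have $P=U\,{\rm diag}(F_1^{-1},1,\dots,1)\,U'$, with $U,U'$ invertible and the first column of $U(\zeta)$ proportional to $w_1(\zeta)$. So the first diagonal entry of $U^TM_0U$ is a unit. Completing the square gives (i) at $F_1$, with denominator exactly $F_1^2$. The conditions at $c_1$ and $c_2$, if present, are immediate.

Now replace $r_2$ by $r_2+zhR_2$, where $h$ is a random row of $s-1$ polynomials of degree at most $m_0-4$. This preserves everything proved so far. Let $\zeta'$ be a root of $F_2$. The left kernel of $N_2(\zeta')$ is spanned by $y'=(1,y_0-\zeta'h(\zeta'))$, for some fixed $y_0$. By the previous paragraph applied to $M^{-1}$, condition (ii) holds if $y'N_1(\zeta')$ is not isotropic for $M_0(\zeta')^{-1}$. With the other coefficients fixed, this is the non-vanishing of a nonzero polynomial of degree at most $2$ in $h(0)$. So it has probability at least $1-2/q\ge1/3$.

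Finally, let $0\ne x\in\F_q^s$. Then $R_2x\ne0$, as $w_2$ is primitive and non-constant. The replacement adds $tw_1/F_1$ to $Px$, where $t=zhR_2x$. Since $w_1^TM_0w_1\ne0$, at most two values of $t$ give $x^TMx=x^TM(\infty)x$. So (iii) fails with probability at most $2q^{s+3-m_0}<1/3$, and a suitable $h$ exists.
\end{proof}

\begin{prop}\label{p:near}
If $s<n/500$, then $\a$ and $\b$ have a common neighbour.
\end{prop}

\begin{proof}
First suppose $G\cap\PGL_n(q)\ne G_0$, and take $F$ from Lemma \ref{l:II}. Choose $\lambda$ with $\lambda^n=d^{-1}$, and put $F_1=F$ and $F_2=\lambda^{n/2}F(z/\lambda)$. The set of roots of $F$ has odd size, so it is not invariant under negation. After replacing $\lambda$ by $-\lambda$ if necessary, $F_1$ and $F_2$ are therefore coprime. Apply Lemma \ref{l:real} with $f_i=F_i^2$. The space $E$ has dimension $n$ and plus type, so we may identify it with $V$, compatibly with $Y$. The form defined by $A$ is a common neighbour by Lemma \ref{l:II}.

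Now suppose $G\cap\PGL_n(q)=G_0$. Take distinct irreducibles $F_1,F_2$ of degree $10s$ with the same constant term. Apply Lemma \ref{l:real} to the polynomials $a_i=F_i^2$ if $d=1$, and to $a_1=(z-d)F_1^2$ and $a_2=(z-1)F_2^2$ otherwise. We obtain $E$ and $A$, where $k=\dim E\le21s$. Write $B_1=1$ and $B_2=1+YDY^*$ on $E$. As $2(q^{-1}+q^{-10s})<1$, there is a vector $e$ such that $B_i^{-1}e$ is cyclic for $B_i^{-1}A$, for both $i$. Then
\[
(e,(zB_i-A)^{-1}e)=b_i/a_i
\]
in lowest terms. Put $\Delta=a_1b_2-a_2b_1$. This is nonzero and has degree less than $2k$.

Let $g$ be monic of degree $n-k$, and let $h$ be coprime to $g$ and of smaller degree. Form the orthogonal sum $V'$ of $E$ and $(\F_q[z]/(g))_h$, and extend both $B_i$ by the identity. Let $A_0$ be the operator on the second summand and let $e_0$ be the class of $1$. Set $A'=(A\oplus A_0)+ee_0^*+e_0e^*$. By \eqref{e:weyl} and a Schur complement, $B_i^{-1}A'$ has characteristic polynomial
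\begin{equation}\label{e:glue}
f_i=a_ig-b_ih,\qquad\mbox{and}\qquad (e,(z-A')^{-1}e)=b_1g/f_1.
\end{equation}
By Lemma \ref{l:I}, it suffices to arrange that $f_1,f_2$ are good and that $V'$ is isometric to $V$.

Fix a good $f_1$. It is coprime to $b_1\Delta$, since its factors have degree at least $n/3$. Solving \eqref{e:glue} gives
\[
g=(b_2f_1-b_1f_2)/\Delta,\qquad h=(a_2f_1-a_1f_2)/\Delta.
\]
There is a unit $\omega$ modulo $\Delta$ with $(a_2,b_2)\equiv\omega(a_1,b_1)$, and $g,h$ are polynomials if $f_2\equiv\omega f_1\pmod\Delta$. The condition $\deg h<n-k$ prescribes the $2k-\deg\Delta$ coefficients of the monic polynomial $f_2$ after the leading one. It implies that $g$ is monic of degree $n-k$. If $f_2$ is coprime to $f_1$, then $g$ and $h$ are coprime, and \eqref{e:glue} identifies $V'$ with $(\F_q[z]/(f_1))_\theta$ for $\theta=-b_1^2f_2/\Delta$. So the condition $V'\cong V$ prescribes the value at $f_2$ of the quadratic character of the norm modulo $f_1$.

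Thus $f_2$ must lie in a given class of a group of at most $q^{2k}$ Hayes classes \cite{Hay}, and take a given value under a character of conductor $f_1$. If good polynomials have two factors, first choose $\pi'$ coprime to $f_1\Delta$. Let $m\ge n/3$ be the required degree of $\pi$. By Weil's Riemann hypothesis for the associated $L$-functions, the number of suitable irreducibles $\pi$ is at least
\[
\big(q^{m-2k}/2-O(nq^{m/2})\big)/m.
\]
As $2k<n/10$, some of them are asymmetric. Finally, $f_2(0)=f_1(0)/d$ is an $n$th power, so $f_2$ is good.
\end{proof}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:12}

We may ignore the sporadic groups. Suppose $G_0=A_n$ with $n$ large. If $H$ is intransitive on $\{1,\dots,n\}$, then $|H|^2>|G|$, so $b(G)>2$. If $H$ is primitive, then \eqref{star} holds by \cite[Section 5]{BG}. If $H$ is imprimitive, apply Propositions \ref{p:part1} and \ref{p:part2}.

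If $G_0={\rm L}_2(q)$, then \eqref{star} holds by \cite[Theorem 4.22]{BH}. For the other groups of Lie type outside Table \ref{tab}, Theorem \ref{t:random} gives $Q(G)<1/2$ when $|G|$ is large. This proves Theorem \ref{t:1}. The only linear groups in Table \ref{tab} are those of Section \ref{s:lin}, so Theorem \ref{t:2} follows from Propositions \ref{p:far} and \ref{p:near}. \qed

\section{Proof of Theorem \ref{t:3} and Corollary \ref{c:4}}\label{s:3}

We use the notation of Section \ref{ss:alg} and let $q\to\infty$ through odd values of the characteristic. By Theorem \ref{t:1}, we may assume that $(G_0,H)$ is in Table \ref{tab}. The orthogonal case $|n-2k|=2$ does not occur, since its two-point stabilisers have positive dimension \cite[Theorem 4]{BGS}. In all other cases $H=C_G(t)$, where $t\in\Aut(\bG)_\s$ is an involution that inverts a maximal torus. We identify $\O$ with $t^{G_0}$, and note that $X=C_{\bG}(t)$ has dimension $(d-\ell)/2$.

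\begin{lem}\label{l:dense}
The proportion $\delta=1-Q(G)$ of bases is bounded away from $0$.
\end{lem}

\begin{proof}
There is a $\s$-stable maximal torus $T$ such that $T_0=T\cap G_0$ has odd order. We may take $|T_0|$ as follows.
\begin{itemize}
\item For ${\rm L}_n^\e(q)$, take $(q^{n-1}-\e)/(n,q-\e)$ if $(q-\e)_2\le n_2$, and otherwise take $(q^n-\e^n)/((q-\e)(n,q-\e))$.
\item For types $B_\ell$, $C_\ell$ and $E_7$, take one of $(q^\ell\pm1)/2$.
\item For ${\rm P\O}^\e_{2\ell}(q)$, take $(q^\ell-\e)/2$ if this is odd, and otherwise take one of $(q^{\ell-1}\pm\e)(q\pm1)/4$.
\item For $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$ and $E_8$, take $|T_\s|=\Phi_m(q)$ with $m=6,12,12,9,18,30$ respectively. For ${}^2G_2$, take $q^2+\sqrt3q+1$.
\end{itemize}
The automorphisms inverting $T$ form a coset $Tt_0$, where we may take $t_0$ fixed by $\s$. Every component of $C_{\bG}(t_0)$ meets $T$ (see \cite[Section 8]{Ric}). So, by the Lang--Steinberg theorem, $t$ is $\bG_\s$-conjugate to an element of $Tt_0$. Thus we may assume that $t$ inverts $T$.

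All but $o(|T_0|)$ elements $x\in T_0$ are regular and have centraliser $T_\s$ in $\Aut(G_0)$. Indeed, the centraliser of a regular $x$ normalises $T$. This normaliser has order $O(\log q)$ modulo $T_\s$, and each element of prime order in the quotient fixes $O(q^{\ell-1})$ points of $T_\s$.

For such an $x$, write $x=y^2$ with $y\in T_0$, so that $tt^y=x$. The stabiliser of $t$ and $t^y$ lies in $T_\s\cap G$, which has odd order by hypothesis. It is both centralised and inverted by $t$, so it is trivial. Elements of $T$ that are $\bG$-conjugate are conjugate under the Weyl group. Hence the points $t^y$ lie in at least $cq^\ell$ regular orbits of $H\cap G_0$. So $t$ has at least $cq^{(d+\ell)/2}\ge c|\O|$ neighbours.
\end{proof}

We finish with a quasirandomness argument in the style of Gowers \cite{Gow}. Let $\a\ne\b$, and let $v,w\in L^2(\O)$ be the indicator functions of their neighbourhoods, with respect to the uniform probability measure. Let $K_\a,K_\b$ be the corresponding connected centralisers in the simply connected cover $\hat G$, and put $L=\la K_\a,K_\b\ra$. The subgroup $K_\a$ is maximal among proper connected subgroups, except in the symplectic case, where it is a Levi factor of a Siegel parabolic. So either $L=\hat G$, or $L$ is such a parabolic, with Levi factors $K_\a$ and $K_\b$. In both cases $\a$ and $\b$ are conjugate under $L_\s$. Write $e_\a,e_\b,e_L$ for the projections associated with the groups of $\s$-fixed points of $K_\a,K_\b,L$. Then $e_Lv=e_Lw$.

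For some bounded $m$, the multiplication map $(K_\a\times K_\b)^m\to L$ is surjective. The points at which its fibre dimension is not minimal form a proper subvariety of bounded degree. So the measure on $L_\s$ that defines $(e_\a e_\b)^m$ is the sum of a measure of mass $O(q^{-1})$ and a measure bounded pointwise by $C/|L_\s|$. By Plancherel's formula, $(e_\a e_\b)^m$ has norm $O(q^{-1}+D^{-1/2})$ in an irreducible representation of $L_\s$ of degree $D$. This norm equals $\|e_\a e_\b\|^{2m-1}$.

If $L=\hat G$, the least degree of a nontrivial representation tends to infinity with $q$. If $L$ is parabolic, an irreducible representation that is nontrivial on the unipotent radical has degree at least $(q-1)/2$, and in every other irreducible representation $e_\a=e_\b=e_L$. In both cases $\|e_\a e_\b-e_L\|\to0$. Therefore
\[
\la v,w\ra=\la v,e_\a e_\b w\ra=\|e_Lv\|^2+o(1)\ge\delta^2+o(1).
\]
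This is positive for large $q$ by Lemma \ref{l:dense}, which proves Theorem \ref{t:3}.

Parts (i) and (iii) of Corollary \ref{c:4} follow from Theorem \ref{t:1}, and part (iv) follows from Theorem \ref{t:3}. For part (ii) with $q$ odd, use Theorem \ref{t:2} if $n\ge n_0$ and Theorem \ref{t:3} otherwise. \qed

\end{document}
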